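\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\0}{{\hat{0}}}
\newcommand{\1}{{\hat{1}}}
\newcommand{\set}[1]{{\lbrace #1 \rbrace}}
\newcommand{\Pyr}{\mathrm{Pyr}}
\newcommand{\Sh}{\mathrm{Sh}}

\title{Short proofs of the recursions for Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reading showed that Bruhat intervals can be built from smaller ones by pyramids, vertex shavings and zippings, and deduced a recursion for the cd-index.
We give short, independent proofs of both results, using nothing about Bruhat order except its rank function and the lifting property.
The structural recursion holds because a certain map carries principal order ideals onto principal order ideals.
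The formulas for the cd-index are two entries of one matrix identity.
\end{abstract}

The {\em ab-index} of a graded poset is a non-commutative polynomial which counts chains according to the ranks they visit.
For an Eulerian poset it can be rewritten in the variables $c=a+b$ and $d=ab+ba$, and is then called the {\em cd-index}~\cite{BK}.
Intervals in the {\em Bruhat order} on a Coxeter group are Eulerian~\cite{Verma}, and the study of their cd-indices began with Reading~\cite{Reading}.

The main theorem of~\cite{Reading} is a structural recursion \cite[Theorem~5.5]{Reading}, related to earlier work of Dyer~\cite{Dyer} and du Cloux~\cite{duCloux}.
It produces the intervals $[u,ws]$ and $[us,ws]$ from $[u,w]$ by a pyramid or a shaving, followed by zippings.
Its enumerative form is a recursion for the cd-index \cite[Theorem~6.1]{Reading}.
We prove both statements in full, as Theorems~\ref{structure} and~\ref{formula}.
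The applications made in~\cite{Reading}, such as PL sphericity, follow from them as before and are not repeated here.

Reading's proof shows by cases that two maps are order-projections, passes to their fiber posets, and then collapses the fibers one at a time.
To recognize each fiber as a zipper, it uses thinness, which is carried through the zippings by a computation of M\"obius functions.
Abdallah, Hansson and Hultman \cite[Theorem~5.4]{AHH} extended the pyramid half of the theorem to special partial matchings.
Their argument does without thinness.
It keeps the order-projection, constructs all of the intermediate posets, and checks the zipper conditions there by further cases.

We use Reading's map, and we zip the same triples.
What we add is the observation that the map is {\em closed}: it sends each principal order ideal onto a principal order ideal.
Closedness forces a lowest nontrivial fiber to be a zipper, and it survives the zipping (Proposition~\ref{closed}).
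Thus fiber posets, thinness and the description of the intermediate posets all drop out, and the same argument covers the shaving half.
Closed maps are known in logic as p-morphisms, and the idea of factoring one into elementary identifications goes back to de Jongh and Troelstra~\cite{dJT}.
Zipping has also been used in other settings by Melikhov~\cite{Melikhov} and Gustafson~\cite{Gustafson}.

In~\cite{Reading}, the cd-index recursion comes from following the chains through every zipping and then applying formulas of Ehrenborg and Readdy~\cite{ER}.
We instead write the lifting property as a commutation relation between matrices, and one multiplication turns this relation into the recursion (Proposition~\ref{commutator}).
The formulas of~\cite{ER} come out as special cases.
The expression of the ab-index as a geometric series of matrices is not new; see Stanley's recursion in~\cite{Stanley} and the matrix form of Ehrenborg, Hetyei and Readdy~\cite{EHR}.
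We do not know of an earlier appearance of the commutation relation for the ab-index.

Section~\ref{pre} fixes notation.
Section~\ref{zipping} relates closed maps to zipping, and Section~\ref{building} deduces the structural recursion.
Section~\ref{recursion} treats the cd-index and uses no result of the two sections before it.

\section{Preliminaries}
\label{pre}
This section collects the definitions we need, along with the one result that we quote.

\subsection*{Posets}
Apart from the Coxeter group itself, every poset below is finite.
For an element $p$ of a poset, let $D(p)$ be the set of elements strictly below $p$, and let $D[p]:=D(p)\cup\set{p}$.
The least upper bound of $x$ and $y$, when there is one, is written $x\vee y$.

The {\em pyramid} over $P$ is $\Pyr(P):=P\times\set{0,1}$, ordered componentwise.
If $P$ has a minimum $\0$, a maximum $\1$ and an atom $t\neq\1$, then the {\em shaving} of $P$ at $t$ is the induced subposet
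\[\Sh_t(P):=\set{(\0,0)}\cup\set{(x,0):x>t}\cup\set{(x,1):x\neq\0,t}\]
of $\Pyr(P)$.

\subsection*{Bruhat order}
Fix a Coxeter system $(W,S)$ and a generator $s\in S$.
Bruhat order on $W$ is ranked by the length function $l$, and of any two elements $x$ and $xs$, one covers the other.
Call $x$ {\em low} if $x<xs$ and {\em high} if $x>xs$.
Write $x^-$ for the low member of $\set{x,xs}$ and $x^+$ for the high member.
Set $\sigma(x):=l(xs)-l(x)$, which is $1$ for low $x$ and $-1$ for high $x$.
The following is the standard {\em lifting property}; see \cite[Proposition~2.2.7]{BB}.

\begin{proposition}
\label{lifting}
If $x$ is low and $y$ is high, then
\[x\le y\iff x\le ys\iff xs\le y.\]
\end{proposition}

If $x\le y$ are arbitrary, then $x^-\le y^+$, and lifting applied to this pair gives
\begin{equation}
\label{monotone}
x^-\le y^-\qquad\mbox{and}\qquad x^+\le y^+.
\end{equation}

\subsection*{The ab-index}
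Let $a$ and $b$ be non-commuting variables, and put $c:=a+b$, $d:=ab+ba$ and $e:=a-b$.
In a graded poset with rank function $l$, define $K(x,y):=e^{l(y)-l(x)-1}$ if $x<y$, and $K(x,y):=0$ otherwise.
For $x<y$, the {\em ab-index} of $[x,y]$ is
\begin{equation}
\label{ab}
\Psi_{[x,y]}:=\sum_{x=x_0<x_1<\cdots<x_k=y}K(x_0,x_1)\,b\,K(x_1,x_2)\,b\cdots b\,K(x_{k-1},x_k).
\end{equation}
This is the generating function of the flag f-vector with $a-b$ substituted for $a$, so it agrees with the usual definition by the flag h-vector.

\section{Zipping and closed maps}
\label{zipping}
Here we recall the zipping operation of~\cite{Reading} and give a criterion for a map to be a composition of zippings.

Distinct elements $x,y,z$ of a poset $P$ form a {\em zipper} if
\[z=x\vee y,\qquad D(x)=D(y),\qquad\mbox{and $z$ covers exactly $x$ and $y$.}\]
The zipper is {\em proper} if $z$ is not maximal.
{\em Zipping} replaces the three elements by one new element $xy$ and leaves the order on the other elements alone.
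The new element lies above the elements of $D(x)$, and below those remaining elements which were above $x$ or above $y$.
The result $P'$ is a poset, because $p<xy<p'$ implies $p<p'$ in $P$.

Call a map of posets $\eta:P\to Q$ {\em closed} if $\eta(D[p])=D[\eta(p)]$ for all $p\in P$.
A closed map is order-preserving.
A closed bijection is an isomorphism, since then $\eta(p')\le\eta(p)$ forces $p'\in D[p]$.

\begin{proposition}
\label{closed}
Let $\eta:P\to Q$ be a closed surjection.
Suppose that each fiber is either a single element or a triple $\set{x,y,x\vee y}$ of distinct elements.
Then zipping the triples one after another turns $P$ into a poset isomorphic to $Q$.
They may be zipped in any order which extends the order of their images in $Q$.
\end{proposition}

\begin{proof}
We use induction on the number of triples.
If there are none, $\eta$ is a closed bijection.
Otherwise let $\set{x,y,z}$, with $z=x\vee y$, be a triple whose image $q$ is minimal among the images of triples, and let $B:=\eta^{-1}(D(q))$.
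Each element of $D(q)$ has only one preimage, so closedness puts all of $B$ below each of $x$, $y$ and $z$.
Anything else below one of them maps to $q$.
Since $x$ and $y$ are incomparable,
\[D(x)=D(y)=B\qquad\mbox{and}\qquad D(z)=B\cup\set{x,y}.\]
Thus $(x,y,z)$ is a zipper.

Zip it, and factor $\eta$ as $\eta'\circ\pi$, where $\pi:P\to P'$ sends the triple to $xy$.
The definition of the order on $P'$ says that $\pi$ is closed.
Hence $\eta'(D[\pi(p)])=\eta(D[p])=D[\eta(p)]$ for all $p$, so $\eta'$ is a closed surjection.
By the minimality of $q$, no element of another triple lies in $B$.
The part of the poset above such an element is therefore unchanged, and each remaining triple still consists of two elements and their join.
Now apply the induction hypothesis to $\eta'$.
\end{proof}

\section{Building Bruhat intervals}
\label{building}
We now apply Proposition~\ref{closed} to Bruhat order.
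Let $u\le w$ be low elements of $W$.
Following~\cite{Reading}, define $\eta:\Pyr[u,w]\to[u,ws]$ by
\[\eta(v,0):=v,\qquad\eta(v,1):=v^+.\]
The values lie in $[u,ws]$ because $v\le v^+\le w^+$ by \eqref{monotone}.

\begin{proposition}
\label{eta}
The map $\eta$ is a closed surjection.
Its fibers with more than one element are the triples $\set{(v,0),(vs,1),(v,1)}$, one for each high $v\in[u,w]$.
\end{proposition}

\begin{proof}
Clearly $\eta$ maps $D[(v,0)]$ onto $[u,v]$.
By \eqref{monotone} it maps $D[(v,1)]$ into $[u,v^+]$.
Conversely, if $u\le q\le v^+$, then \eqref{monotone} gives $u\le q^-\le v$, and $q$ is the image of $(q^-,0)$ or of $(q^-,1)$.
So $\eta$ is closed, and taking $v=w$ shows that it is surjective.

The only possible preimage of a low $q$ is $(q,0)$.
A high $q$ has the preimage $(qs,1)$, together with $(q,0)$ and $(q,1)$ when $q\le w$.
\end{proof}

\begin{theorem}[{Reading \cite[Theorem~5.5]{Reading}}]
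\label{structure}
Suppose that $u\le w$, $u<us$ and $w<ws$.
\begin{enumerate}
\item[(i)] If $us\not\le w$, then $[u,ws]\cong\Pyr[u,w]$ and $[us,ws]\cong[u,w]$.
\item[(ii)] If $us\le w$, then a sequence of proper zippings turns $\Pyr[u,w]$ into $[u,ws]$, and a sequence of proper zippings turns $\Sh_{us}[u,w]$ into $[us,ws]$.
\end{enumerate}
In (ii) the zippers are the triples $((v,0),(vs,1),(v,1))$, for $v$ high in $(u,w)$ and in $(us,w)$ respectively, taken in any order extending Bruhat order.
\end{theorem}

\begin{proof}
By \eqref{monotone}, every high element above $u$ is at least $us$.
So in (i) the interval $[u,w]$ has no high element, and $\eta$ is an isomorphism.
It carries $[u,w]\times\set{1}$, which is the interval from $(u,1)$ to $(w,1)$, onto $[us,ws]$.

In (ii), each triple of Proposition~\ref{eta} satisfies $(v,1)=(v,0)\vee(vs,1)$, so Proposition~\ref{closed} gives the first assertion.
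For the second, note that $v^+\ge us$ for all $v\in[u,w]$, with equality only for $v=u$ and $v=us$.
The definition of shaving therefore reads
\[\Sh_{us}[u,w]=\set{(u,0)}\cup\eta^{-1}\bigl((us,ws]\bigr).\]
Send the minimum $(u,0)$ to $us$, and apply $\eta$ to the other elements.
This map onto $[us,ws]$ is closed, because for $p\neq(u,0)$ the elements weakly below $p$ have image $\set{us}\cup\bigl([u,\eta(p)]\cap(us,ws]\bigr)=[us,\eta(p)]$.
Its fibers are $\set{(u,0)}$ and the fibers of $\eta$ over $(us,ws]$, so Proposition~\ref{closed} applies again.

Finally, the maximum $(w,1)$ belongs to no triple, so every zipper is proper.
\end{proof}

\section{The recursion for the cd-index}
\label{recursion}
In this section we obtain the enumerative recursion directly from the lifting property.
Intervals of rank one have $\Psi=1$, which is the initial condition.

\begin{theorem}[{Reading \cite[Theorem~6.1]{Reading}}]
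\label{formula}
Suppose that $u<w$, $u<us$ and $w<ws$.
If $us\not\le w$, then $\Psi_{[u,ws]}=\Psi_{\Pyr[u,w]}$ and $\Psi_{[us,ws]}=\Psi_{[u,w]}$.
If $us\le w$, then
\begin{align}
\Psi_{[u,ws]}&=\frac12\Bigl(\Psi_{[u,w]}\,c+c\,\Psi_{[u,w]}+\sum_{u<v<w}\sigma(v)\,\Psi_{[u,v]}\,d\,\Psi_{[v,w]}\Bigr)\label{A}\\
&=\Psi_{\Pyr[u,w]}-\sum_{\substack{u<v<w\\ vs<v}}\Psi_{[u,v]}\,d\,\Psi_{[v,w]},\label{A2}\\
\Psi_{[us,ws]}&=\Psi_{[u,w]}+\frac12\Bigl(\Psi_{[us,w]}\,c-c\,\Psi_{[us,w]}+\!\!\sum_{us<v<w}\!\!\sigma(v)\,\Psi_{[us,v]}\,d\,\Psi_{[v,w]}\Bigr)\label{B}\\
&=\Psi_{\Sh_{us}[u,w]}-\sum_{\substack{us<v<w\\ vs<v}}\Psi_{[us,v]}\,d\,\Psi_{[v,w]}.\label{B2}
\end{align}
\end{theorem}

Let $R$ be any graded poset with an involution $x\mapsto xs$ such that one of $x$ and $xs$ always covers the other, and such that Proposition~\ref{lifting} holds.
Such involutions are the {\em special matchings} of Brenti~\cite{Brenti}.
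The main example is $R=[u,ws]$, which is stable under multiplication by $s$ because of \eqref{monotone}.

We use four matrices over $\mathbb Z\langle a,b\rangle$, with rows and columns indexed by $R$.
\begin{itemize}
\item $K$ has the entries $K(x,y)$ defined in Section~\ref{pre}.
\item $\Psi$ has entry $\Psi_{[x,y]}$ in position $(x,y)$ if $x<y$, and zeros elsewhere.
\item $\sigma$ is the diagonal matrix with entries $\sigma(x)$.
\item $L$ has a $1$ in position $(x,xs)$ for each high $x$, and zeros elsewhere.
\end{itemize}
A polynomial stands for the corresponding scalar matrix.
Scalar matrices commute with the integer matrices $\sigma$ and $L$.
Splitting off the last or the first step of a chain in \eqref{ab} gives
\begin{equation}
\label{series}
\Psi=(1+\Psi b)K=K(1+b\Psi).
\end{equation}

\begin{lemma}
\label{K}
$2(KL-LK)=2\sigma+e\sigma K+K\sigma e$.
\end{lemma}

\begin{proof}
Let $Z(x,y)$ be $e^{l(y)-l(x)}$ if $x\le y$, and $0$ otherwise.
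The $(x,y)$ entry on the right is $(\sigma(x)+\sigma(y))Z(x,y)$.
By lifting, the $(x,y)$ entry of $KL-LK$ is
\[\begin{array}{rcll}
K(x,ys)&=&Z(x,y)&\mbox{if $x$ and $y$ are low,}\\
-K(xs,y)&=&-Z(x,y)&\mbox{if $x$ and $y$ are high,}\\
K(x,ys)-K(xs,y)&=&0&\mbox{if $x$ is high and $y$ is low.}
\end{array}\]
If $x$ is low and $y$ is high, then $KL$ and $LK$ both have entry $0$.
\end{proof}

\begin{proposition}
\label{commutator}
$2(\Psi L-L\Psi)=2\sigma+c\sigma\Psi+\Psi\sigma c+\Psi\sigma d\Psi$.
\end{proposition}

\begin{proof}
Multiply Lemma~\ref{K} by $1+\Psi b$ on the left and by $1+b\Psi$ on the right, and use \eqref{series}.
The left side becomes
\[2\Psi L(1+b\Psi)-2(1+\Psi b)L\Psi=2(\Psi L-L\Psi).\]
The right side becomes
\begin{multline*}
2(1+\Psi b)\sigma(1+b\Psi)+(1+\Psi b)e\sigma\Psi+\Psi\sigma e(1+b\Psi)\\
=2\sigma+(2b+e)\sigma\Psi+\Psi\sigma(2b+e)+\Psi\sigma(2b^2+be+eb)\Psi.
\end{multline*}
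Here $2b+e=c$ and $2b^2+be+eb=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $u<w$ be low elements of $R$.
The $(u,w)$ entry of $\Psi L-L\Psi$ is $\Psi_{[u,ws]}$, and its $(us,w)$ entry is $\Psi_{[us,ws]}-\Psi_{[u,w]}$.
So the $(u,w)$ entry of Proposition~\ref{commutator} is \eqref{A}, whether or not $us\le w$.
The $(us,w)$ entry is \eqref{B} if $us\le w$, and is $\Psi_{[us,ws]}=\Psi_{[u,w]}$ otherwise.

It remains to bring in $\Pyr$ and $\Sh$.
Ehrenborg and Readdy's formulas~\cite{ER} say that, for $P=[u,w]$ and $t=us$, the right sides of \eqref{A} and \eqref{B} become $\Psi_{\Pyr(P)}$ and $\Psi_{\Sh_t(P)}$ when each $\sigma(v)$ is replaced by $1$.
We can read this off from \eqref{A} and \eqref{B} themselves, by choosing $R$ suitably and using the low elements $(\0,0)<(\1,0)$.
\begin{itemize}
\item
Take $R=\Pyr(P)$, matching $(x,0)$ with $(x,1)$.
Lifting is immediate, and all of $P\times\set{0}$ is low.
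Then \eqref{A} is the formula for $\Psi_{\Pyr(P)}$.
\item
Obtain $R$ from $\Pyr(P)$ by deleting $(\0,1)$ and $(t,1)$ and placing $(t,0)$ below every remaining $(x,1)$; ranks are unchanged.
Match $(\0,0)$ with $(t,0)$, and keep the other pairs.
Lifting is inherited for the old pairs.
It holds for the new pair because both its members lie below every high element, and neither lies above any other element.
The only high element of $P\times\set{0}$ is $(t,0)$, and the interval above it in $R$ is isomorphic to $\Sh_t(P)$.
Then \eqref{B} is the formula for $\Psi_{\Sh_t(P)}$.
\end{itemize}
Subtracting these two formulas from \eqref{A} and \eqref{B} gives \eqref{A2} and \eqref{B2}.
If $us\not\le w$, then $[u,w]$ has no high element, so the sum in \eqref{A2} is empty and $\Psi_{[u,ws]}=\Psi_{\Pyr[u,w]}$.
\end{proof}

The proof did not assume that Bruhat intervals have a cd-index, and this known fact is a by-product.

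\begin{corollary}
The ab-index of every Bruhat interval $[x,y]$ with $x<y$ is a polynomial in $c$ and $d$.
\end{corollary}

\begin{proof}
Assume that the rank is at least two, choose $s$ with $ys<y$, and put $w:=ys$ and $u:=x^-$.
Then $u<w$ by \eqref{monotone} and the assumption on the rank, and $[x,y]$ is $[u,ws]$ or $[us,ws]$.
The two entries of Proposition~\ref{commutator} found above express $\Psi_{[x,y]}$ through $c$, $d$ and the ab-indices of intervals below $w$.
Use induction on $l(y)$.
\end{proof}

\end{document}
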